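\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cube}{\{-1,1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Var}{\operatorname{Var}}

\title{High-Order Talagrand and Eldan--Gross Inequalities\\ in the Optimal Range via Local Taylor Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact range of exponents for the high-order Talagrand and Eldan--Gross inequalities for Boolean functions. Han and Li proved the $L^p$ inequalities of order $k$ for $1\le p<2$. We show that they hold if and only if $p\ge 1/k$, with constants that do not degenerate at $p=1/k$ or at $p=2$. We also replace the $\ell^2$ norm of the $k$-th order influences by their $\ell^{2k}$ norm, which is optimal at $p=1/k$, and by their maximum whenever $p>1/k$. The proof partitions the cube according to the local Taylor polynomial of the function. For bounded real-valued functions these extensions are false. For that class, on the cube and in Gauss space, we replace the exponentially small prefactor in the known inequality by $1/6$.
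\end{abstract}

\section{Introduction}

\subsection{Background}

Let $f:\cube^n\to\cube$ and let $\mathrm{Inf}_i(f)$ be the influence of the $i$-th coordinate. Talagrand \cite{Tal93} proved the isoperimetric inequality
\[
\E|\nabla f|\gtrsim \Var(f)\sqrt{1+\ln(1/\Var(f))}.
\]
He later conjectured \cite{Tal97} a strengthening that would also contain the Kahn--Kalai--Linial theorem \cite{KKL}. Eldan and Gross \cite{EG} settled the conjecture by showing that, for $1\le p\le2$,
\begin{equation}\label{eq:EG}
\E|\nabla f|^p\gtrsim \Var(f)\Big[1+\ln^+\frac1{\sum_i \mathrm{Inf}_i(f)^2}\Big]^{p/2}.
\end{equation}
Eldan, Kindler, Lifshitz and Minzer \cite{EKLM} gave a proof by random restrictions. They also showed that for $p>1$ the sum of squared influences can be replaced by the largest influence. The majority function shows that this replacement fails at $p=1$ and that \eqref{eq:EG} fails for $p<1$.

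Influence inequalities for derivatives of order $k\ge2$ were obtained in \cite{Tanguy,Prz}. Building on the variance-decay method of Chang and Li \cite{CL}, Han and Li \cite{HL} recently extended \eqref{eq:EG} to all orders: for $f:\cube^n\to[-1,1]$ and $1\le p<2$,
\begin{equation}\label{eq:HL}
\E|\nabla^kf|^p\ge C(p)^k\,W^{\ge k}(f)\Big[1+\frac1{2k}\ln^+\frac1{\sum_{|J|=k}\|D_Jf\|_1^2}\Big]^{kp/2},\qquad C(p)\asymp2-p.
\end{equation}
They also proved isoperimetric and Gaussian versions. Their theorem allows $L^q$ norms of the derivatives for $1\le q\le p$, but up to a factor exponential in $k$ the case $q=1$ is the strongest.

When $k\ge2$, the majority function no longer explains the restriction $p\ge1$. Its energy $\E|\nabla^kf|^p$ is $O_k(n^{(kp-1)/2})$, which only rules out $p<1/k$. We prove that $1/k$ is the true threshold for Boolean functions.

\subsection{Notations and settings}

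Throughout, $k$ is a positive integer. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. A subscript on $\lesssim$, $\gtrsim$ or $O$ indicates a permitted dependence of the implied constant. Expectations, norms and inner products refer to the uniform measure $\mu$ on $\cube^n$. A function is \emph{Boolean} if its values lie in $\cube$. For $H\subseteq[n]$, an \emph{$H$-subcube} is obtained by fixing the coordinates outside $H$. The point $x^{\oplus i}$ is $x$ with its $i$-th coordinate flipped.

We identify a function with its multilinear expansion $f=\sum_S\widehat f(S)\prod_{i\in S}x_i$. Put $W^m(f)=\sum_{|S|=m}\widehat f(S)^2$, and define $W^{\ge d}$, $W^{>d}$, $W^{\le d}$ and $W^{[k,d]}$ by summing over the indicated levels. The discrete derivatives are
\[
D_if(x)=\frac{f(x^{i\mapsto1})-f(x^{i\mapsto-1})}2,\qquad D_J=\prod_{i\in J}D_i,\qquad |\nabla^kf|^2=\sum_{|J|=k}|D_Jf|^2 .
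\]
We measure the influences of order $k$ by
\[
\cI_r(f)=\Big(\sum_{|J|=k}\|D_Jf\|_1^r\Big)^{1/r},\qquad \cI_\infty(f)=\max_{|J|=k}\|D_Jf\|_1 .
\]
Thus $\cI_\infty\le\cI_{2k}\le\cI_2$, and the sum in \eqref{eq:HL} is $\cI_2(f)^2$. Let $\cB_k$ be the set of Boolean functions of degree less than $k$. For Boolean $f$ let
\[
\Delta_k(f)=\min_{Q\in\cB_k}\mu(f\ne Q),\qquad\text{so that}\quad W^{\ge k}(f)\le4\Delta_k(f).
\]
Statements containing a logarithm assume $W^{\ge k}(f)>0$.

\subsection{Our results}

\subsubsection*{A high-order Poincar\'e-type inequality at the critical exponent}

All our results for Boolean functions rest on the following endpoint estimate.

\begin{theorem}\label{thm:poincare}
For every Boolean $f$,
\[
\E|\nabla^kf|^{1/k}\ge c^k\,\Delta_k(f).
\]
\end{theorem}

\subsubsection*{High-order isoperimetric-type inequalities}

\begin{theorem}\label{thm:iso}
For every Boolean $f$ and every $p\ge1/k$,
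\[
\E|\nabla^kf|^p\ge c^{k(1+p)}\,W^{\ge k}(f)\Big[1+\frac1k\ln\frac1{W^{\ge k}(f)}\Big]^{kp/2}.
\]
\end{theorem}

\subsubsection*{High-order Eldan--Gross inequalities}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
For every Boolean $f$ and every $p\ge1/k$,
\begin{equation}\label{eq:main}
\E|\nabla^kf|^p\ge c^{k(1+p)}\,W^{\ge k}(f)\Big[1+\frac1k\ln^+\frac1{\cI_{2k}(f)}\Big]^{kp/2},
\end{equation}
and
\begin{equation}\label{eq:main-max}
\E|\nabla^kf|^p\ge c^{k(1+p)}\,W^{\ge k}(f)\Big[1+\frac{\min\{1,kp-1\}}k\ln^+\frac1{\cI_\infty(f)}\Big]^{kp/2}.
\end{equation}
\end{theorem}

\begin{remark}
For Boolean functions, \eqref{eq:main} contains \eqref{eq:HL} up to the value of $c$. It enlarges the range of exponents from $[1,2)$ to $[1/k,\infty)$, has no factor $(2-p)^k$, and uses a smaller norm of the influences. At $k=1$ it is \eqref{eq:EG}, and \eqref{eq:main-max} corresponds to \cite[Corollary 1.6]{EKLM}. For $k\ge2$, \eqref{eq:main-max} shows that the $L^1$ inequality holds with the largest influence alone, which is false at first order.
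\end{remark}

The range, the norm and the power of the logarithm are all best possible. The examples are in Appendix~\ref{app}.

\begin{proposition}\label{prop:sharp}
In (i)--(iii) and (v), $k$ is fixed and constants may depend on everything except $n$ and $f$.
\begin{itemize}
\item[(i)] For $0<p<1/k$, even $\E|\nabla^kf|^p\gtrsim_{k,p}W^{\ge k}(f)$ fails for Boolean functions.
\item[(ii)] At $p=1/k$, one cannot replace $\cI_{2k}$ in \eqref{eq:main} by $\cI_r$ for any $r>2k$.
\item[(iii)] For $1/k\le p\le2$, the power $kp/2$ in Theorems \ref{thm:iso} and \ref{thm:main} cannot be increased.
\item[(iv)] At $p=2$, the prefactor in these theorems must be exponentially small in $k$.
\item[(v)] For $[-1,1]$-valued functions, the inequality in (i) fails for every $p<1$, and \eqref{eq:HL} fails if $\cI_2$ is replaced by $\cI_r$ with $r>2$.
\end{itemize}
\end{proposition}

\subsubsection*{Bounded real-valued functions}

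By (v), the Boolean hypothesis in Theorem~\ref{thm:main} cannot be dropped. For general bounded functions we instead remove the prefactor $C(p)^k$ from \eqref{eq:HL}. The result also holds in the Gaussian setting of \cite{HL}. There $f$ lies in the Sobolev space of order $k$ of the standard Gaussian measure, the weights $W^m$ refer to the Hermite expansion, and the $D_J$ are replaced by $D^\kappa=\prod_i\partial_i^{\kappa_i}/\sqrt{\kappa_i!}$ with $|\kappa|=k$.

\begin{theorem}\label{thm:real}
On the cube and in Gauss space, if $\|f\|_\infty\le1$ and $1\le p\le2$, then
\[
\E|\nabla^kf|^p\ge\frac16\,W^{\ge k}(f)\Big[1+\frac{2-p}{12k}\ln^+\frac1{\cI_2(f)^2}\Big]^{kp/2}.
\]
\end{theorem}

\begin{remark}
The constant of \cite{HL} satisfies $C(1)\le10^{-1/2}$. At $p=1$, Theorem~\ref{thm:real} therefore improves \eqref{eq:HL} by a factor of at least $\frac16(5/3)^{k/2}$. We have not optimized the coefficient of the logarithm. For larger $p$, \eqref{eq:HL} can be numerically better when the logarithm is much larger than $k$.
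\end{remark}

\subsection{Proof outline: local Taylor polynomials}

The semigroup proof of \eqref{eq:HL} pairs $\nabla^kf$ with a bounded tensor field and applies H\"older's inequality. This needs $p\ge1$, and by Proposition~\ref{prop:sharp}(v) any argument for $p<1$ must use more than boundedness. It would help if $|\nabla^kf|^{1/k}$ controlled large values of $|\nabla f|$, but pointwise it does not. If $f=-1$ at distances $1$ and $2$ from $x$, and $f=1$ elsewhere, then $|\nabla f(x)|^2=n$ while $\nabla^3f(x)=0$.

We prove such a comparison for moments instead. Label each vertex $x$ by the Taylor polynomial $\T_x$ of $f$ of order $k-1$. The label can change only along edges inside $V=\{\nabla^kf\ne0\}$. If a label $Q$ is not Boolean, a top-degree monomial of $Q^2-1$ forces a fixed proportion of the vertices labelled $Q$ to lie in $V$. Hence, outside a set of measure $4^{k-1}\mu(V)$, the function $f$ locally agrees with a member of $\cB_k$ and has bounded sensitivity. Random restrictions transfer this statement to every scale (Section~\ref{sec:taylor}).

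In Section~\ref{sec:critical} we compare $f$ with its best approximation in $\cB_k$. Edges touching the exceptional set are handled by a first-order semigroup bound. The remaining edges are so few that Friedgut's argument \cite{Friedgut} reduces the problem to $C^k$ coordinates, on which the label is nearly constant. This gives Theorem~\ref{thm:poincare}. In Section~\ref{sec:main}, a restriction argument modelled on \cite{EKLM} turns it into a bound on Fourier tails. It then remains to show that small influences leave little weight on the low levels.

\section{Preliminaries}

\subsection{Semigroup analysis}

See \cite{OD} for background. The noise operator $P_t$ multiplies $\widehat g(S)$ by $e^{-t|S|}$. It is a self-adjoint contraction, also on $L^1$, and $D_JP_t=e^{-t|J|}P_tD_J$. We use the Bismut-type estimate of \cite[Section 3.1]{HL}:
\begin{equation}\label{eq:bismut}
|\nabla^mP_tg|\le(e^{2t}-1)^{-m/2}\|g\|_\infty .
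\end{equation}
It is Bessel's inequality, because the numbers $(e^{2t}-1)^{|J|/2}D_JP_tg(x)$ are the Fourier coefficients of $g$ for the product measure with mean $e^{-t}x$.

Define $t_0$ by $e^{2t_0}=3$. Hypercontractivity and H\"older's inequality give
\begin{equation}\label{eq:hyper}
3^{-d}\,W^{\le d}(g)\le\|P_{t_0}g\|_2^2\le\|g\|_{4/3}^2\le\|g\|_1\|g\|_2 .
\end{equation}
Both \eqref{eq:bismut} and \eqref{eq:hyper} hold in Gauss space for the Ornstein--Uhlenbeck semigroup. The following consequence is a simple high-order relative of the low-level bound of Keller and Kindler \cite{KKind}.

\begin{lemma}\label{lem:low}
Let $f:\cube^n\to[-1,1]$ and let $\mathcal J$ be a family of $m$-subsets of $[n]$. The sum of $\widehat f(S)^2$ over all $S$ that have $|S|\le d$ and contain a member of $\mathcal J$ is at most
\[
6^d\Big(\sum_{J\in\mathcal J}\|D_Jf\|_1^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
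Let $h=P_tf$ with $e^{2t}=2$. By \eqref{eq:hyper}, the sum is at most
\[
2^d\sum_{J\in\mathcal J}W^{\le d}(D_Jh)\le6^d\sum_{J\in\mathcal J}\|D_Jh\|_1\|D_Jh\|_2.
\]
Here $\|D_Jh\|_1\le\|D_Jf\|_1$, and $\sum_J\|D_Jh\|_2^2\le1$ by \eqref{eq:bismut}. Apply Cauchy--Schwarz.
\end{proof}

\subsection{Boolean functions and random restrictions}

For Boolean $f$ and $U\subseteq[n]$, set
\[
s_k^U(x)=\#\{J\subseteq U:|J|=k,\ D_Jf(x)\ne0\},\qquad s_k=s_k^{[n]},\qquad \cE_p=\E\,s_k^{p/2}.
\]
Thus $s_1$ is the usual sensitivity. We allow $n<k$, in which case $s_k=0$. For $|J|=k$, the function $D_Jf$ takes values in $2^{1-k}\mathbb Z\cap[-1,1]$, so
\begin{equation}\label{eq:compare}
2^{-kp}\,\cE_p\le\E|\nabla^kf|^p\le\cE_p .
\end{equation}
It therefore suffices to prove Theorems \ref{thm:poincare}--\ref{thm:main} with $\cE_p$ on the left. Since $s_k$ is integer-valued, $\cE_p$ is nondecreasing in $p$, and $\cE_p\ge\mu(s_k>0)$.

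We use three known facts. Throughout, $M=2k^2$.
\begin{itemize}
\item[(F1)] (Nisan--Szegedy \cite{NS}.) A Boolean function of degree $d$ depends on at most $d2^{d-1}$ coordinates and has sensitivity at most $2d^2$ everywhere. So members of $\cB_k$ depend on at most $k2^{k-1}$ coordinates and have sensitivity less than $M$.
\item[(F2)] (Kindler--Safra, in the form of Keller--Klein \cite[Theorem 1.6]{KKlein}.) If $h$ is $\{0,1\}$-valued and $W^{>d}(h)\le\varepsilon\le2^{-Cd}$, then $h$ agrees with a $\{0,1\}$-valued function of degree at most $d$ outside a set of measure $\varepsilon+\varepsilon^2(2\ln(1/\varepsilon))^d/d!$. This quantity is at most $(1+2^d)\varepsilon$. Consequently $\Delta_k(f)\le C^kW^{\ge k}(f)$ for all Boolean $f$; the cases $k=1$ and $W^{\ge k}(f)\ge2^{-Ck}$ are immediate.
\item[(F3)] (Kaas--Buhrman \cite{KB}.) If the mean of a binomial law is an integer, it is a median. Hence $\Pr[\mathrm{Bin}(m,a/d)\ge a]\ge\frac12$ for integers $m\ge d\ge a\ge1$.
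\end{itemize}
A \emph{$\delta$-random subset} of $U$ contains each element of $U$ independently with probability $\delta$.

\section{Local Taylor polynomials and sensitivity estimates}\label{sec:taylor}

In this section and the next, $f$ is Boolean and $V=\{s_k>0\}$.

\subsection{The partition by Taylor polynomials}

For $x\in\cube^n$, and for a function $Q$ of degree less than $k$, define
\[
\T_x(y)=\sum_{|I|<k}D_If(x)\prod_{i\in I}(y_i-x_i),\qquad \Lambda_Q=\{x:\T_x=Q\}.
\]
The nonempty sets $\Lambda_Q$ partition the cube, and $f=Q$ on $\Lambda_Q$.

\begin{lemma}\label{lem:label}
If $x\notin V$, then $\T_y=\T_x$ and $f(y)=\T_x(y)$ for every neighbour $y$ of $x$.
\end{lemma}

\begin{proof}
Without the restriction $|I|<k$, the sum defining $\T_x(y)$ equals $f(y)$. The term indexed by $I$ vanishes unless $y$ differs from $x$ on all of $I$. So for every $z$ we have $\T_z=f$ on the Hamming ball $B(z,k-1)$, and for $x\notin V$ we have $\T_x=f$ on $B(x,k)$. Thus $\T_x-\T_y$ vanishes on $B(y,k-1)$, and so do its derivatives at $y$ of order less than $k$. Its degree is less than $k$, so it is zero.
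\end{proof}

Each part is therefore almost equidistributed in any small set of coordinates.

\begin{lemma}\label{lem:equi}
If $\xi$ depends only on the coordinates in $H$ and $\E\xi\le0$, then
\[
\E[\one_{\Lambda_Q}\xi]\le|H|\,\|\xi\|_\infty\,\mu(\Lambda_Q\cap V).
\]
\end{lemma}

\begin{proof}
Write $u=\one_{\Lambda_Q}$, and let $\E_H$ average over the coordinates in $H$. By Lemma~\ref{lem:label},
\[
\|u-\E_{\{i\}}u\|_1=\mu\{x\in\Lambda_Q:x^{\oplus i}\notin\Lambda_Q\}\le\mu(\Lambda_Q\cap V).
\]
Telescoping gives $\|u-\E_Hu\|_1\le|H|\mu(\Lambda_Q\cap V)$. Finally, $\E[\xi\,\E_Hu]=\E\xi\cdot\E u\le0$ by independence.
\end{proof}

Define the \emph{exceptional set}
\[
X=V\cup\{x:\T_x\notin\cB_k\}.
\]
To bound it, we use that a top-degree monomial survives every fixing of the other variables. This observation is familiar from the Nisan--Smolensky bound on decision tree depth (see \cite{BdW}).

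\begin{lemma}\label{lem:exceptional}
We have $\mu(X)\le4^{k-1}\mu(V)$, and $s_1<M$ outside $X$.
\end{lemma}

\begin{proof}
For the first claim it suffices to show $\mu(\Lambda_Q\cap X)\le4^{k-1}\mu(\Lambda_Q\cap V)$ for each $Q$. If $Q\in\cB_k$, then $\Lambda_Q\cap X=\Lambda_Q\cap V$.

Otherwise $Q^2-1$ is a nonzero function on the cube of degree at most $2k-2$. Let $H$ index one of its monomials of top degree. Then $D_H(Q^2-1)$ is a nonzero constant, so every $H$-subcube contains a point where $Q^2\ne1$. Such a point is not in $\Lambda_Q$, because $f$ is Boolean. An $H$-subcube that meets $\Lambda_Q$ thus contains an edge leaving $\Lambda_Q$, and by Lemma~\ref{lem:label} it contains a point of $\Lambda_Q\cap V$. Hence $\mu(\Lambda_Q)\le2^{|H|}\mu(\Lambda_Q\cap V)$.

If $x\notin X$, then $f$ agrees with $\T_x\in\cB_k$ at $x$ and at its neighbours. The second claim follows from (F1).
\end{proof}

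\subsection{Comparison with the first-order sensitivity}

Random restrictions were used in \cite{GSTW} to relate the sensitivity to the Fourier degree. Combined with Lemma~\ref{lem:exceptional}, they control the sensitivity by fractional moments of $s_k$.

\begin{proposition}\label{prop:sens}
For all $U\subseteq[n]$ and $\sigma\ge M$,
\begin{equation}\label{eq:sens-tail}
\mu(s_1^U\ge\sigma)\le4^k\,\E\min\{1,(M/\sigma)^ks_k^U\}.
\end{equation}
Consequently, for $0<\alpha<k$,
\begin{equation}\label{eq:sens-moment}
\E\big[s_1^\alpha\one_{\{s_1\ge M\}}\big]\le\frac{k}{k-\alpha}\,4^kM^\alpha\,\E\,s_k^{\alpha/k}.
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be a $\delta$-random subset of $U$, where $\delta=M/\lceil\sigma\rceil$. If $s_1^U(x)\ge\sigma$, then $\Pr_R[s_1^R(x)\ge M]\ge\frac12$ by (F3). For fixed $R$, Lemma~\ref{lem:exceptional} applied on each $R$-subcube gives $\mu(s_1^R\ge M)\le4^{k-1}\mu(s_k^R>0)$. Also $\Pr_R[s_k^R(x)>0]\le\min\{1,\delta^ks_k^U(x)\}$. Averaging over $R$ proves \eqref{eq:sens-tail}.

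It follows that $\mu(s_1\ge\max\{\sigma,M\})\le4^k\E\min\{1,(M/\sigma)^ks_k\}$ for every $\sigma>0$. Integrate against $\alpha\sigma^{\alpha-1}d\sigma$, and use
\[
\int_0^\infty\alpha\sigma^{\alpha-1}\min\{1,(a/\sigma)^k\}\,d\sigma=\frac k{k-\alpha}\,a^\alpha
\]
with $a=Ms_k^{1/k}$.
\end{proof}

\section{The energy at the critical exponent}\label{sec:critical}

Choose $Q_0\in\cB_k$ attaining $\Delta_k(f)$, and write
\[
g=\one_{\{f\ne Q_0\}}=\tfrac12(1-fQ_0),\qquad v=\E g=\Delta_k(f),\qquad \cE=\cE_{1/k}.
\]
Recall that $\mu(V)\le\cE$ and $\mu(X)\le4^k\cE$.

\subsection{Regular and exceptional edges}

Split $D_ig=F_i+G_i$, where $F_i(x)=D_ig(x)\,\one\{x\notin X,\ x^{\oplus i}\notin X\}$. Put $\theta_i=\mu(F_i\ne0)$. We charge each edge counted by $G_i$ to an endpoint in $X$, as in the robust form of Talagrand's inequality \cite{KMS}.

\begin{lemma}\label{lem:G}
Suppose that each $\psi_i$ is independent of $x_i$ and that $\sum_i\psi_i^2\le1$ everywhere. Then $\sum_i\langle G_i,\psi_i\rangle\le\eta$, where $\eta:=2\E[\one_X|\nabla g|]\le C^k\cE$.
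\end{lemma}

\begin{proof}
We have $|G_i(x)|\le|D_ig(x)|\big(\one_X(x)+\one_X(x^{\oplus i})\big)$. Neither $D_ig$ nor $\psi_i$ depends on $x_i$, so the sum is at most $2\E[\one_X\sum_i|D_ig||\psi_i|]\le\eta$. Next, $2|D_ig|\le|D_if|+|D_iQ_0|$, whence $2|\nabla g|\le\sqrt{s_1}+\sqrt M$. By \eqref{eq:sens-moment} with $\alpha=\frac12$,
\[
\eta\le2\sqrt M\,\mu(X)+\E\big[\sqrt{s_1}\,\one_{\{s_1\ge M\}}\big]\le C^k\cE.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:F}
We have $\sum_i\theta_i\le8kv+4Mk2^k\mu(V)$.
\end{lemma}

\begin{proof}
For $Q\in\cB_k$ let $q=\frac12(1-QQ_0)$ and $\xi_Q=4|\nabla q|^2-8kq$. The function $q$ is $\{0,1\}$-valued and has degree at most $2k$. So $\E|\nabla q|^2\le2k\,\E q^2=2k\,\E q$, that is, $\E\xi_Q\le0$. By (F1), $\xi_Q$ depends on at most $k2^k$ coordinates and $|\xi_Q|\le\max\{2M,8k\}\le4M$.

If $x\in\Lambda_Q\setminus X$, then $g=q$ at $x$ and at its neighbours. If $x\in X$, all $F_i(x)$ vanish. Since $g=q$ on $\Lambda_Q$, every $x\in\Lambda_Q$ satisfies
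\[
\#\{i:F_i(x)\ne0\}\le4|\nabla q(x)|^2=8kg(x)+\xi_Q(x).
\]
Integrate over $\Lambda_Q$, apply Lemma~\ref{lem:equi}, and sum over $Q\in\cB_k$. The other parts $\Lambda_Q$ lie in $X$ and contribute nothing.
\end{proof}

\subsection{Reduction to boundedly many coordinates}

The next lemma is Friedgut's argument \cite{Friedgut}, with the exceptional edges treated as an error.

\begin{lemma}\label{lem:junta}
If $\sum_i\theta_i\le9kv$, then there is $H\subseteq[n]$ with $|H|\le C^k$, containing all coordinates on which $Q_0$ depends, such that
\[
\sum_{S\not\subseteq H}\widehat g(S)^2\le\frac v4+C^k\cE .
\]
\end{lemma}

\begin{proof}
Let $d=5000k$. We have $\sum_i\|F_i\|_2^2\le9kv$. Parseval's identity gives $\E|\nabla P_tg|^2\le v/(2t)$, and \eqref{eq:bismut} gives $|\nabla P_tg|\le(2t)^{-1/2}$. By Cauchy--Schwarz and Lemma~\ref{lem:G},
\[
\tfrac12W^{>d}(g)\le\sum_S(1-e^{-|S|/d})\,\widehat g(S)^2
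=\int_0^{1/d}\sum_i\langle F_i+G_i,D_iP_tg\rangle\,dt
\le\int_0^{1/d}\frac{3\sqrt k\,v+\eta}{\sqrt{2t}}\,dt .
\]
Thus $W^{>d}(g)\le v/8+\eta$.

Define $\tau$ by $3^{d+1}\sqrt k\,\tau^{1/4}=\frac18$. Let $H$ consist of the coordinates with $\theta_i\ge\tau$ and those on which $Q_0$ depends. Then $|H|\le9k/\tau+k2^k\le C^k$. We have
\[
3^{-d}\sum_{S\not\subseteq H,\ |S|\le d}\widehat g(S)^2\le\sum_S|S\setminus H|\,3^{-|S|}\,\widehat g(S)^2=\sum_{i\notin H}\langle F_i+G_i,D_iP_{2t_0}g\rangle .
\]
Since $|\nabla P_{2t_0}g|\le1$, the $G_i$ contribute at most $\eta$. For the $F_i$, write $D_iP_{2t_0}g=e^{-t_0}P_{t_0}D_iP_{t_0}g$. By \eqref{eq:hyper} and the bound $\E|\nabla P_{t_0}g|^2\le v$, they contribute at most
\[
\Big(\sum_{i\notin H}\|P_{t_0}F_i\|_2^2\Big)^{1/2}\sqrt v\le\Big(\sum_{i\notin H}\theta_i^{3/2}\Big)^{1/2}\sqrt v\le3\sqrt k\,\tau^{1/4}v .
\]
So the sets $S\not\subseteq H$ with $|S|\le d$ carry weight at most $v/8+3^d\eta$. Add the two estimates.
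\end{proof}

\section{Proofs of main theorems}\label{sec:main}

In this section $W=W^{\ge k}(f)$.

\subsection{The high-order Poincar\'e-type inequality}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
Keep the notation of Section~\ref{sec:critical}. We must show $v\le C^k\cE$. This is clear if $v\le4M2^k\mu(V)$. Otherwise Lemma~\ref{lem:F} gives $\sum_i\theta_i\le9kv$, and we take $H$ from Lemma~\ref{lem:junta}.

Let $y,y'\in\cube^H$ and $z,z'\in\cube^{[n]\setminus H}$ be independent and uniform. Since $Q_0$ depends only on the coordinates in $H$,
\begin{equation}\label{eq:outside}
\Pr[f(y,z)\ne f(y,z')]=\E\big(g(y,z)-g(y,z')\big)^2=2\sum_{S\not\subseteq H}\widehat g(S)^2\le\frac v2+C^k\cE .
\end{equation}
Pass from $(y,z')$ to $(y',z')$ by replacing one coordinate at a time. Every intermediate point is uniform, and by Lemma~\ref{lem:label} a step changes the Taylor polynomial only if it starts in $V$. Therefore
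\begin{equation}\label{eq:inside}
\Pr[f(y,z')\ne\T_{(y',z')}(y,z')]\le\Pr[\T_{(y,z')}\ne\T_{(y',z')}]\le|H|\,\mu(V)\le C^k\cE .
\end{equation}
If $(y',z')\notin X$, the function $(y,z)\mapsto\T_{(y',z')}(y,z')$ belongs to $\cB_k$, so it differs from $f$ on a set of measure at least $v$. Averaging over $(y',z')$ and using \eqref{eq:outside} and \eqref{eq:inside},
\[
v\le\mu(X)+\Pr[f(y,z)\ne\T_{(y',z')}(y,z')]\le\frac v2+C^k\cE.\qedhere
\]
\end{proof}

\subsection{Fourier tails and isoperimetric-type inequalities}

\begin{lemma}\label{lem:tail}
Let $f$ be Boolean and $1/k\le p\le2$. For every integer $d\ge k$,
\begin{equation}\label{eq:tail}
W^{\ge d}(f)\le C^k(k/d)^{kp/2}\,\cE_p .
\end{equation}
Moreover, suppose that $K\ge2$ and $\ell\ge0$ satisfy $W^{[k,d]}(f)\le K^de^{-\ell}W$ for all $d\ge k$. Then
\begin{equation}\label{eq:reduction}
\cE_p\ge c_K^k\,W\,(1+\ell/k)^{kp/2},
\end{equation}
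where $c_K>0$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $R$ be a $(k/d)$-random subset of $[n]$. Apply Theorem~\ref{thm:poincare} on each $R$-subcube and average over these subcubes. This gives
\[
\sum_{S:\,|S\cap R|\ge k}\widehat f(S)^2\le C^k\,\E(s_k^R)^{1/(2k)}\le C^k\,\E(s_k^R)^{p/2}.
\]
By (F3), the mean over $R$ of the left side is at least $\frac12W^{\ge d}(f)$. By Jensen's inequality, the mean of the right side is at most $C^k(k/d)^{kp/2}\cE_p$. This proves \eqref{eq:tail}.

Now let $d=\lfloor\ell/(2\ln K)\rfloor$. If $d<k$, then $\ell/k<2\ln K$, and \eqref{eq:reduction} follows from \eqref{eq:tail} at level $k$. If $d\ge k$, then $K^de^{-\ell}\le\frac12$, so $W^{\ge d}(f)\ge W/2$. Also $1+\ell/k\le(1+4\ln K)d/k$, and \eqref{eq:tail} again gives \eqref{eq:reduction}.
\end{proof}

Exponents larger than $2$ reduce to $p=2$.

\begin{lemma}\label{lem:largep}
For Boolean $f$ and $p>2$, we have $\cE_p\ge c^{kp}\,W\,(\cE_2/W)^{p/2}$.
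\end{lemma}

\begin{proof}
Let $Z=\{f\ne Q_0\}$, so that $\mu(Z)\le C^kW$ by (F2). For $|J|=k$, the function $D_Jf$ is constant on each $J$-subcube and vanishes on those that miss $Z$. Hence
\[
\cE_2\le2^k\,\E[\one_Zs_k]\le2^k(C^kW)^{1-2/p}\,\cE_p^{2/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By \eqref{eq:hyper} and (F2), for $d\ge k$,
\[
W^{[k,d]}(f)\le W^{\le d}(f-Q_0)\le4\cdot3^d\,\Delta_k(f)^{3/2}\le C^dW^{3/2}.
\]
For $p\le2$, apply \eqref{eq:reduction} with $\ell=\frac12\ln(1/W)$. For $p>2$, use Lemma~\ref{lem:largep}.
\end{proof}

\subsection{High-order Eldan--Gross inequalities}

Lemma~\ref{lem:low} gives $W^{[k,d]}(f)\le6^d\cI_2(f)$. To pass to the smaller norms, we use the energy itself to limit the number of sets that matter.

\begin{lemma}\label{lem:influence}
Let $f$ be Boolean and $1/k\le p\le2$. Let $L$ be either $\ln^+(1/\cI_{2k}(f))$ or $\min\{1,kp-1\}\ln^+(1/\cI_\infty(f))$. Then for all $d\ge k$,
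\[
W^{[k,d]}(f)\le C^d(1+\cE_p)\,e^{-pL/32}.
\]
\end{lemma}

\begin{proof}
We may assume $L>0$. Let $b$ be $\cI_{2k}(f)$ or $\cI_\infty(f)$, according to the choice of $L$. Then $0<b\le e^{-L}$, and $\|D_Jf\|_1\le b$ whenever $|J|=k$.

\emph{Case 1: $kp\ge4$.} Put $m=\lfloor kp/2\rfloor-1$ and $r=\lceil k/m\rceil$. Then $kp/6\le m<k$ and $r\le8/p$. Let $N=\sum_{|I|=m}\|D_If\|_1$. Since $|D_If|\le2^m|D_If|^2$,
\[
N\le2^m\sum_S\binom{|S|}m\widehat f(S)^2=2^m\sum_{j\ge m}\binom{j-1}{m-1}W^{\ge j}(f).
\]
In the last sum, the terms with $j<k$ add up to at most $2^k$. For $j\ge k$ we have $\binom{j-1}{m-1}\le e^k(j/k)^{m-1}$, so by \eqref{eq:tail} the $j$-th term is at most $C^k(k/j)^2\cE_p$. Hence $N\le C^k(1+\cE_p)$.

Call an $m$-set $I$ \emph{large} if $\|D_If\|_1\ge Nb^{1/r}$, and \emph{small} otherwise. There are at most $b^{-1/r}$ large sets, and $\sum_{I\text{ small}}\|D_If\|_1^2\le N^2b^{1/r}$. A $k$-set with no small subset is a union of $r$ large sets, so there are at most $1/b$ such $k$-sets. Every $S$ with $|S|\ge k$ contains one of them or contains a small set. Two applications of Lemma~\ref{lem:low} give
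\[
W^{[k,d]}(f)\le6^d\big(b^{1/2}+Nb^{1/(2r)}\big)\le6^d(1+N)\,e^{-pL/16}.
\]

\emph{Case 2: $kp<4$.} Order the coordinates so that $a_j=\|D_jf\|_1$ is nonincreasing. Put $j_0=b^{-1/k}$ and $\Gamma=\max_{j>j_0}\sqrt j\,a_j$, with $\Gamma=0$ if $j_0\ge n$. At most $1/b$ sets of size $k$ lie in $\{j:j\le j_0\}$. Every $S$ with $|S|\ge k$ contains one of them or contains an element $j>j_0$. Moreover $\sum_j|D_jf|/\sqrt j\le2\sqrt{s_1}$ pointwise, so $\sum_{j>j_0}a_j^2\le2\Gamma\,\E\sqrt{s_1}$. By Lemma~\ref{lem:low},
\begin{equation}\label{eq:case2}
W^{[k,d]}(f)\le6^d\Big(b^{1/2}+\big(2\Gamma\,\E\sqrt{s_1}\big)^{1/2}\Big).
\end{equation}
Let $\alpha=\min\{kp/2,3/4\}$. By \eqref{eq:sens-moment}, $\E\sqrt{s_1}\le\E s_1^\alpha\le C^k(1+\cE_p)$. Since $1/(8k)\ge p/32$, the lemma follows from \eqref{eq:case2} once we show
\begin{equation}\label{eq:gamma}
\Gamma\le C^k(1+\cE_p)\,e^{-L/(4k)}.
\end{equation}
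Fix $j$ with $j_0<j\le n$ and let $U=[j]$, so that $ja_j\le\E s_1^U$.

For the second choice of $L$, use $s_1^U\le j^{1-\alpha}s_1^\alpha$ to get $\sqrt j\,a_j\le b^{(\alpha-1/2)/k}\,\E s_1^\alpha$. As $\alpha-\frac12\ge\frac14\min\{1,kp-1\}$, this proves \eqref{eq:gamma}.

For the first choice, $b=\cI_{2k}(f)$, and H\"older's inequality gives
\[
\E s_k^U\le2^k\sum_{J\subseteq U,\ |J|=k}\|D_Jf\|_1\le2^kj^{k-1/2}\,b .
\]
Apply \eqref{eq:sens-tail} with $\sigma=Mjb^{1/(2k)}\ge M$. We obtain
\[
ja_j\le\sqrt\sigma\,\E\sqrt{s_1}+j\,\mu(s_1^U\ge\sigma)\le\sqrt j\,\Big(\sqrt M\,b^{1/(4k)}\,\E\sqrt{s_1}+8^kb^{1/2}\Big),
\]
which again proves \eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:largep} we may assume $p\le2$. Take either choice of $L$ in Lemma~\ref{lem:influence}, and put $\ell=pL/96$. We claim that
\[
\cE_p\ge c^k\,W\,(1+\ell/k)^{kp/2}.
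\]
If $\cE_p\ge e^\ell$, this holds because $e^\ell\ge(1+\ell/k)^k$ and $W\le1$. If $W\le e^{-\ell}$, it follows from Theorem~\ref{thm:iso}. In the remaining case, Lemma~\ref{lem:influence} gives
\[
W^{[k,d]}(f)\le2C^de^{-2\ell}\le2C^de^{-\ell}W\qquad(d\ge k),
\]
and the claim follows from \eqref{eq:reduction}. Finally, $1+\ell/k\ge\frac p{96}(1+L/k)$, and $(p/96)^{p/2}$ is bounded away from zero on $(0,2]$. Together with \eqref{eq:compare}, this proves \eqref{eq:main} and \eqref{eq:main-max}.
\end{proof}

\subsection{Bounded real-valued functions}

We combine the interpolation bound of \cite[Section 3.2]{HL} with a truncated form of the beta integral that represents $W^{\ge k}$ in \cite{Prz}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The proof is the same in both settings. Put $A=\E|\nabla^kf|^p$ and $B=\cI_2(f)$. For $\rho=e^{-t}\in(0,1)$, let
\[
\Phi(\rho)=\sum_{|J|=k}\langle D_Jf,P_tD_Jf\rangle=\sum_{m\ge k}\binom mk\rho^{m-k}W^m(f).
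\]
The field $(P_tD_Jf)_J$ has squared $L^2$ norm $\Phi(\rho^2)\le\Phi(\rho)$. By \eqref{eq:bismut}, its modulus is at most $(1-\rho^2)^{-k/2}$. H\"older's inequality gives $\Phi(\rho)\le A^{1/p}\Phi(\rho)^{1-1/p}(1-\rho^2)^{-k(2-p)/(2p)}$, and therefore
\begin{equation}\label{eq:interp}
\Phi(\rho)\le(1-\rho)^{-k(1-p/2)}A .
\end{equation}

\emph{High levels.} We have $\int_0^\delta k\binom mku^{k-1}(1-u)^{m-k}du=\Pr[\mathrm{Bin}(m,\delta)\ge k]$. For integers $d\ge k$, (F3) and \eqref{eq:interp} thus give
\begin{equation}\label{eq:real-high}
W^{\ge d}(f)\le2\int_0^{k/d}ku^{k-1}\Phi(1-u)\,du\le2A\int_0^{k/d}ku^{kp/2-1}\,du\le4A\,(k/d)^{kp/2}.
\end{equation}

\emph{Low levels.} Let $j\ge1$ and $\rho=e^{-t}=j/(k+j)$. Apply \eqref{eq:hyper} to each $P_{t/2}D_Jf$ and use Cauchy--Schwarz:
\[
\binom{k+j}k\rho^j\,W^{k+j}(f)\le3^jB\sqrt{\Phi(\rho)} .
\]
Here $\binom{k+j}k\rho^j\ge1$ and $\Phi(\rho)\le(1+j/k)^kA\le e^jA$. Hence
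\begin{equation}\label{eq:real-low}
W^{k+j}(f)\le5^jB\sqrt A .
\end{equation}
This also holds for $j=0$: we have $W^k(f)\le B^2$, and $W^k(f)\le A$ by letting $\rho\to0$ in \eqref{eq:interp}.

Let $\lambda=\ln^+(A/B^2)$. Use \eqref{eq:real-low} for $0\le j<\lceil\lambda/6\rceil$, a range that is empty if $\lambda=0$, and use \eqref{eq:real-high} with $d=k+\lceil\lambda/6\rceil$. Since $5^{\lambda/6}e^{-\lambda/2}\le e^{-\lambda/6}\le(1+\frac\lambda{6k})^{-k}$, we get
\[
W\le\tfrac54Ae^{-\lambda/6}+4A\Big(1+\frac\lambda{6k}\Big)^{-kp/2}\le6A\Big(1+\frac\lambda{6k}\Big)^{-kp/2}.
\]
By Minkowski's inequality, $B\le\E|\nabla^kf|\le A^{1/p}$. Thus $\lambda\ge(1-\frac p2)\ln^+(1/B^2)$, and the theorem follows.
\end{proof}

\appendix
\section{Examples and optimality}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(i) and (ii). Let $f$ be majority, with $n$ odd and $n\to\infty$. Then $W^{\ge k}(f)\gtrsim_k1$ \cite[Section 5.3]{OD}. Every derivative of order $k$ vanishes outside $\{|\sum_ix_i|\le2k\}$, a set of measure $O_k(n^{-1/2})$. Hence $\E|\nabla^kf|^p\lesssim_kn^{(kp-1)/2}$ and $\cI_r(f)\lesssim_kn^{k/r-1/2}$. The energy tends to zero if $kp<1$. If $kp=1$ it stays bounded, while $\cI_r(f)\to0$ for $r>2k$.

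(iii) For Theorem~\ref{thm:iso}, let $4\mid n$, and let $f=-1$ exactly on a Hamming ball of radius $n/4$. The measure $v$ of this ball satisfies $\ln(1/v)\asymp n$, and \eqref{eq:hyper} gives $W^{\ge k}(f)\asymp v$ for large $n$. The set $\{\nabla^kf\ne0\}$ lies in the concentric ball of radius $n/4+k$, which has measure $O_k(v)$. So $\E|\nabla^kf|^p\lesssim_kv\,n^{kp/2}$.

For Theorem~\ref{thm:main}, take $2^w$ disjoint blocks of $w$ coordinates, with $w\to\infty$. Let $f=-1$ exactly when some block consists entirely of ones. At most $2^{rw}(rw)^k$ sets $J$ of size $k$ meet exactly $r$ blocks, and each of them has $\mu(D_Jf\ne0)\le2^{k-rw}$. Thus $\E s_k\lesssim_kw^k$ and $\cI_2(f)^2\lesssim_kw^k2^{-w}$. By Jensen's inequality, $\E|\nabla^kf|^p\lesssim_kw^{kp/2}$, while $\ln(1/\cI_2(f))\gtrsim w$ for large $w$. The same estimate at order one, together with Lemma~\ref{lem:low}, shows that $W^{[1,k]}(f)\to0$. Since $\E f\to2/e-1$, we have $W^{\ge k}(f)\gtrsim1$ for large $w$.

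(iv) Let $n=k$, and let $f=1$ at exactly one point. Then $\E|\nabla^kf|^2=W^{\ge k}(f)=4^{1-k}$, and $\cI_r(f)=2^{1-k}$ for all $r$. For $k\ge2$, each bracket in Theorems \ref{thm:iso} and \ref{thm:main} is at least $1+\frac12\ln2$.

(v) Let $f=\phi(Z)$, where $Z=n^{-1/2}\sum_ix_i$ and $\phi:\mathbb R\to[0,1]$ is piecewise continuous, compactly supported, and not almost everywhere zero. By symmetry, the part of $f$ below level $k$ is a polynomial in $Z$ of degree less than $k$. By the central limit theorem and convergence of moments, $W^{\ge k}(f)$ tends to the squared Gaussian $L^2$ distance from $\phi$ to such polynomials. This distance is positive.

If $\phi$ is a B-spline of degree $k-1$, then $|D_Jf|\lesssim_kn^{-(k-1)/2}$ for $|J|=k$. These derivatives all vanish unless $Z$ is within $2k/\sqrt n$ of a knot. Hence $\E|\nabla^kf|^p\lesssim_kn^{(p-1)/2}\to0$ for $p<1$. If instead $\phi$ is smooth, then $|D_Jf|\lesssim_{k,\phi}n^{-k/2}$. In that case $|\nabla^kf|$ stays bounded, while $\cI_r(f)\lesssim_{k,\phi}n^{k/r-k/2}\to0$ for $r>2$.
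\end{proof}

\end{document}
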